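\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand \Id {\mathrm{Id}}
\newcommand \p {\partial}
\newcommand \R {\mathbb{R}}
\newcommand \Z {\mathbb{Z}}
\newcommand \C {\mathbb{C}}
\newcommand \Sph {\mathbb{S}}
\newcommand \Vol {\mathrm{Vol}}
\newcommand \cO {\mathcal{O}}
\newcommand \cP {\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hs}[1]{\| #1 \|_{\mathrm{hs}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator \Tr {Tr}
\DeclareMathOperator \tr {tr}
\DeclareMathOperator \supp {supp}
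\DeclareMathOperator \dv {div}

\title{A short proof of the equidistribution of phase shifts in obstacle scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gell-Redman and Ingremeau proved that the phase shifts of a smooth, positively
curved convex obstacle in $\R^d$ become equidistributed at high frequency,
provided the periodic orbits of the interior billiard form a null set. We give an
elementary proof of their theorem. It needs no parametrix for grazing rays, no
Gaussian states and no symbol calculus. Instead we use waves focused at a point of
the boundary, on which the obstacle acts as a plane mirror. The curvature never
enters, so the result holds for every smooth convex obstacle satisfying the same
condition on periodic orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge 2$, be a bounded convex open set with smooth
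boundary, and set $n:=d-1$ and $\Omega^c:=\R^d\setminus\Omega$. Given $k>0$ and
$\phi\in C^\infty(\Sph^n)$, the exterior problem
\[
(\Delta+k^2)u=0,\qquad u|_{\p\Omega}=0
\]
has exactly one solution $u\in C^\infty(\Omega^c)$ which, as $r\to\infty$, takes
the form
\begin{equation}\label{eq:data}
u(r\omega)=r^{-n/2}\Big(e^{-i(kr-n\pi/4)}\phi(-\omega)
+e^{i(kr-n\pi/4)}\psi(\omega)\Big)+O(r^{-n/2-1})
\end{equation}
for some $\psi\in C^\infty(\Sph^n)$. The \emph{scattering matrix} is the map
$S=S(k)\colon\phi\mapsto\psi$. It is unitary on $L^2(\Sph^n)$, and $S-\Id$ is
compact; for these basic facts see \cite[\S 5]{GST} or \cite[\S 4.4]{DZ}. This is
the operator studied in \cite{GI}, where the factors $e^{\pm in\pi/4}$ are placed
in the definition of $S$ rather than in \eqref{eq:data}.

We list the eigenvalues of $S(k)$, called phase shifts, with multiplicity as
$e^{i\beta_{k,j}}$, and record them in the measure $\mu_k$ on $\Sph^1$ given by
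\[
\la\mu_k,f\ra:=\Big(\frac{2\pi}{k}\Big)^{d-1}\sum_j f(e^{i\beta_{k,j}}).
\]
Our purpose is to give a short proof of the theorem below. In it, $\omega_{d-1}$
is the volume of the unit ball of $\R^{d-1}$, and the hypothesis \eqref{eq:hyp}
says that the periodic points of the billiard map inside $\Omega$ have measure
zero.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^d$ be a bounded convex open set with smooth boundary, which
satisfies \eqref{eq:hyp}. Let $f\colon\Sph^1\to\C$ be continuous, with
$1\notin\supp f$ or, more generally, with $f(z)=O(|z-1|^2)$. Then
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\la\mu_k,f\ra
=\frac{\Vol(\p\Omega)\,\omega_{d-1}}{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta .
\end{equation}
\end{theorem}

Squeezing the indicator function of an arc between continuous functions, we obtain
for $0<\alpha_0<\alpha_1<2\pi$
\[
\#\{j:\alpha_0<\beta_{k,j}<\alpha_1 \bmod 2\pi\}
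=\frac{\omega_{d-1}}{(2\pi)^{d-1}}\,\frac{\alpha_1-\alpha_0}{2\pi}\,
\Vol(\p\Omega)\,k^{d-1}+o(k^{d-1}).
\]

\begin{remark}
For strictly convex $\Omega$ with positive curvature and $1\notin\supp f$, this is
the main theorem of Gell-Redman and Ingremeau \cite[Theorem 1.1]{GI}. The extra
generality comes at no cost, since the proof has no use for those restrictions.
\end{remark}

The proof is built on the functions $e^{-iky\cdot\omega}\chi(\omega)$, where
$y\in\p\Omega$ and $\chi$ does not depend on $k$. Such a function describes a wave
which comes to a focus at $y$. It strikes the obstacle in a spot of size $k^{-1}$,
and at that scale the boundary is flat, so the method of images tells us how it is
scattered. By Fourier inversion, these waves resolve the identity on the set of
lines meeting $\Omega$. Together, these two facts express the $p$-th moment of the
phase shifts as an explicit oscillatory integral, whose critical points are closed
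billiard orbits. By \eqref{eq:hyp} we can keep the amplitude away from them, and
the integral is then negligible.

\subsubsection*{Relation to other works}
Equidistribution of phase shifts was established for radial potentials and for the
ball in \cite{DGHH}, for non-trapping potentials in \cite{GHZ}, and for trapping
potentials in \cite{Ing}. The work closest to ours is of course \cite{GI}. The
proof there starts from the corrected Kirchhoff approximation of Melrose and
Taylor \cite{MT}, which rests on the parametrix for grazing rays. It then
propagates Gaussian states by complex stationary phase, with amplitudes in the
class $S_{1/3}$. These states have width $k^{-1/2}$, exactly the scale at which
the curvature affects the leading term. A further argument from \cite{Ing} leads
from polynomials to general test functions. None of these three steps appears
below. Beyond the definition and unitarity of $S$, the only results we quote are
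the textbook facts listed in Appendix \ref{sec:appendix}.

Several of our ingredients are borrowed. Reading the distribution of eigenvalues
from the traces of powers is the method of Zelditch \cite{Z}, followed in
\cite{GHZ,Ing,GI}. Discarding a small set of periodic and singular points is also
standard in this context; see those papers and \cite{MO}. From \cite{GI} we keep
the idea of inserting a resolution of the identity after each application of $S$.
The a priori estimate behind Lemma \ref{lem:apriori}, and its use to justify
approximate solutions, are due to Morawetz and Ludwig \cite{ML} (see also
\cite{Sp}); we include its short proof. Replacing the boundary by its tangent
plane is the classical heuristic behind Kirchhoff's approximation. Restrictions of
free waves to $\p\Omega$ were used to study $S$ by Eckmann and Pillet \cite{EP}.
Lastly, iterated integrals which are stationary on closed billiard orbits are
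familiar in physics \cite{BB,Bog,DS}. Our contribution is to notice that, for
focused waves and in Hilbert--Schmidt norm, these ideas fit together into a
complete proof.

\subsubsection*{Organisation of the paper}
Section \ref{sec:dynamics} describes the billiard map and states the hypothesis
\eqref{eq:hyp}. Section \ref{sec:tools} contains the a priori estimate and the two
facts about focused waves. In Section \ref{sec:proof} we compute the moments and
deduce Theorem \ref{th:main}.

\section{Reflections and interior dynamics}\label{sec:dynamics}

For $y\in\p\Omega$, let $\nu_y$ be the outward unit normal, and let
$\sigma_y\xi:=\xi-2(\xi\cdot\nu_y)\nu_y$ be the reflection in $\nu_y^\perp$. We
give $\p\Omega\times\Sph^n$ the product $dy\,d\omega$ of the surface measures. Up
to a null set, it is the union of the two open sets
\[
\cO_\pm:=\{(y,\omega)\in\p\Omega\times\Sph^n:\ \pm\,\omega\cdot\nu_y>0\},
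\]
which are exchanged by $(y,\omega)\mapsto(y,\sigma_y\omega)$. For a function $a$
on $\p\Omega\times\Sph^n$, we write $a^\sigma(y,\omega):=a(y,\sigma_y\omega)$.

If $(x,\omega)\in\cO_-\cup\cO_+$, the line $x+\R\omega$ meets $\Omega$. By
convexity it meets $\p\Omega$ in exactly two points, an entry point $y_-$ and an
exit point $y_+$, and $(y_\pm,\omega)\in\cO_\pm$. Both crossings are transversal,
so $y_\pm$ depend smoothly on $(x,\omega)$. We define the entry map $\gamma$ and
the interior billiard map $\kappa_{int}$ by
\begin{align*}
\gamma&\colon\cO_-\cup\cO_+\to\cO_-, & \gamma(x,\omega)&:=(y_-,\omega),\\
\kappa_{int}&\colon\cO_-\to\cO_-, &
\kappa_{int}(y_-,\omega)&:=(y_+,\sigma_{y_+}\omega).
\end{align*}
For $p\ge1$, the fixed points of $\kappa_{int}^p$ form a closed subset $\cP_p$ of
$\cO_-$. The dynamics will enter the proof only through the next lemma.

\begin{lemma}\label{lem:critical}
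Let $p\ge1$, and consider on $(\p\Omega\times\Sph^n)^p$ the function
\[
\Phi_p:=\sum_{j\in\Z/p\Z}y_j\cdot(\theta_j-\theta_{j+1}).
\]
At a critical point of $\Phi_p$ such that $(y_j,\theta_j)\in\cO_-$ and
$(y_j,\theta_{j+1})\in\cO_+$ for all $j$, we have $(y_1,\theta_1)\in\cP_p$.
\end{lemma}

\begin{proof}
Differentiating in $y_j$ shows that the distinct unit vectors $\theta_j$ and
$\theta_{j+1}$ differ by a multiple of $\nu_{y_j}$, so
$\theta_j=\sigma_{y_j}\theta_{j+1}$. Differentiating in $\theta_j$ shows that
$y_{j-1}\in y_j+\R\theta_j$. This line enters $\Omega$ at $y_j$ and exits at
$y_{j-1}$. Hence $\kappa_{int}(y_j,\theta_j)=(y_{j-1},\theta_{j-1})$ for all $j$.
\end{proof}

\subsection*{The measure of the periodic points}
Our hypothesis, the same as in \cite{GI}, is that
\begin{equation}\label{eq:hyp}
\cP_p\text{ has measure zero in }\cO_-\text{ for every }p\ge1 .
\end{equation}
This is Ivrii's condition for the two-term Weyl law \cite{Iv}. It holds for
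generic domains \cite{PS}, and Ivrii conjectured that it always holds. The planar
case of the conjecture is the subject of the recent preprint \cite{Plane}, which
we do not use.

The constant in \eqref{eq:limit} will come from the identity
\begin{equation}\label{eq:volume}
\int_{\cO_-}|\omega\cdot\nu_y|\,dy\,d\omega=\Vol(\p\Omega)\,\omega_{d-1}.
\end{equation}
It holds because $|\omega\cdot\nu_y|$ is the Jacobian of the projection of the
hemisphere $\{\omega\cdot\nu_y<0\}$ onto the unit ball of $\nu_y^\perp$.

\section{Tools for the proof of Proposition \ref{prop:trace}}\label{sec:tools}

We say that $w\in C^\infty(\Omega^c)$ \emph{has data $(\phi,\psi)$} if it has the
expansion \eqref{eq:data}, with the gradient of the remainder also
$O(r^{-n/2-1})$. Here $k$ is fixed, and the implied constants may depend on it. As
recalled in Appendix \ref{sec:appendix}, the solution $u$ of the introduction has
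data $(\phi,S\phi)$, while the free wave
\[
H_k\phi(x):=\Big(\frac k{2\pi}\Big)^{n/2}\int_{\Sph^n}
e^{ikx\cdot\omega}\phi(\omega)\,d\omega
\]
has data $(\phi,\phi)$. Since $|r\omega-y|=r-y\cdot\omega+O(r^{-1})$, replacing
$w$ by $w(\cdot-y)$ multiplies both data by
\[
e_y(\omega):=e^{-iky\cdot\omega}.
\]
In particular a translation of $\Omega$ does not change the phase shifts. From now
on we assume that $0\in\Omega$ and $k\ge1$.

\subsection{An a priori estimate}
The following lemma bounds the error made in computing $S\phi$ from a wave which
only nearly vanishes on $\p\Omega$.

\begin{lemma}\label{lem:apriori}
Suppose that $(\Delta+k^2)w=0$ on $\Omega^c$ and that $w$ has data $(\phi,\psi)$.
Then, with $C$ depending only on $\Omega$,
\[
\|S\phi-\psi\|^2_{L^2(\Sph^n)}\le C\,\|w\|_{L^2(\p\Omega)}
\Big(\|w\|_{L^2(\p\Omega)}+k^{-1}\|\nabla w\|_{L^2(\p\Omega)}\Big).
\]
\end{lemma}

\begin{proof}
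The function $v:=w-u$ solves the Helmholtz equation, equals $w$ on $\p\Omega$, and
has data $(0,\psi-S\phi)$. Thus $v=O(r^{-n/2})$ and $\p_rv-ikv=O(r^{-n/2-1})$,
where $r=|x|$. Green's formula gives
\begin{equation}\label{eq:flux}
k\,\|S\phi-\psi\|^2=\lim_{R\to\infty}\Im\int_{|x|=R}\bar v\,\p_rv
=\Im\int_{\p\Omega}\bar v\,\p_\nu v .
\end{equation}
To estimate $\p_\nu v$ we use the vector field of Morawetz and Ludwig,
\[
J:=\Big[2\Re\big((x\cdot\nabla\bar v)\nabla v\big)
+\big(k^2|v|^2-|\nabla v|^2\big)x\Big]
+n\Re(\bar v\nabla v)-2kr\Im(\bar v\nabla v).
\]
Since $\Delta v=-k^2v$, its three terms have the divergences
\[
2|\nabla v|^2+d\big(k^2|v|^2-|\nabla v|^2\big),\qquad
n\big(|\nabla v|^2-k^2|v|^2\big),\qquad -2k\Im(\bar v\,\p_rv).
\]
Adding them, we find $\dv J=|\nabla v-ikv\,x/r|^2\ge0$. At infinity,
\[
J\cdot\frac xr\le r\,|\p_rv-ikv|^2+n\Re\big(\bar v\,(\p_rv-ikv)\big)=O(r^{-n-1}).
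\]
The divergence theorem therefore yields $\int_{\p\Omega}J\cdot\nu\le0$. On
$\p\Omega$, writing $\nabla_T$ for the tangential gradient, we have
\[
J\cdot\nu=(x\cdot\nu)\big(|\p_\nu v|^2-|\nabla_Tv|^2+k^2|v|^2\big)
+2\Re\Big(\big(x\cdot\nabla_T\bar v+(\tfrac n2+ikr)\bar v\big)\p_\nu v\Big).
\]
Now $x\cdot\nu\ge c>0$ on $\p\Omega$, because $\Omega$ is convex and contains $0$.
The Cauchy--Schwarz inequality then gives
$\|\p_\nu v\|\le C(\|\nabla_Tv\|+k\|v\|)$ in $L^2(\p\Omega)$. We insert this in
\eqref{eq:flux}, and use that $v=w$ and $\nabla_Tv=\nabla_Tw$ on $\p\Omega$.
\end{proof}

\subsection{The action of the scattering matrix on a focused wave}

\begin{proposition}\label{prop:mirror}
Fix $y\in\p\Omega$, and fix $\chi\in C^\infty(\Sph^n)$ supported in
$\{\omega\cdot\nu_y<0\}$. Then
\[
\big\|S(e_y\,\chi)+e_y\,(\chi\circ\sigma_y)\big\|_{L^2(\Sph^n)}=O(k^{-1/2}).
\]
\end{proposition}

\begin{proof}
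We use the coordinates $X:=k(x-y)$, and set $t:=X\cdot\nu_y$ and
$\Omega_k:=k(\Omega-y)$. The obstacle lies on one side of its tangent plane at
$y$, and contains a ball, of radius $r_0$ say, tangent to this plane at $y$. Hence
\begin{equation}\label{eq:flat}
t\le0\quad\text{on }\overline{\Omega_k},\qquad\qquad
t\ge-\frac{|X|^2}{2r_0k}\quad\text{on }\R^d\setminus\Omega_k .
\end{equation}

\emph{The method of images.} Let $\rho\in C^\infty(\R)$ equal $0$ on
$(-\infty,-2]$ and $1$ on $[-1,\infty)$. Put
\[
h:=H_1\chi,\qquad W(X):=\rho(t)\big(h(X)-h(\sigma_yX)\big),\qquad F:=(\Delta+1)W.
\]
These functions do not depend on $k$. At frequency $1$, both data of
$h-h\circ\sigma_y$ equal $\chi-\chi\circ\sigma_y$, so its expansion has four
terms. The incoming term from $\chi$ and the outgoing term from
$\chi\circ\sigma_y$ are supported in a cone $\{t\ge c|X|\}$ with $c>0$, and the
other two in the opposite cone. So $W$ has data $(\chi,-\chi\circ\sigma_y)$.

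Parametrising $\supp\chi$ by its projection on $\nu_y^\perp$, we see that on each
plane $\{t=\mathrm{const}\}$ the function $h$ is the Fourier transform of a
$C_c^\infty$ function, which depends smoothly on $t$. So $h$ and all its
derivatives decay rapidly in the slab $\{|t|\le2\}$. Consequently $F$ is a
Schwartz function, supported in $\{-2\le t\le-1\}$. Moreover $W$ vanishes for
$t=0$ and for $t\le-2$, so that for every $N$
\begin{equation}\label{eq:W}
|\nabla W(X)|\le C_N(1+|X|)^{-N},\qquad |W(X)|\le C_N\,|t|\,(1+|X|)^{-N}
\qquad\text{when }t\le0 .
\end{equation}

\emph{Removing the source.} By \eqref{eq:flat}, we have $|X|^2\ge2r_0k$ on
$\supp F\setminus\Omega_k$. The Schwartz function
\[
F_k(X):=\Big(1-\rho\big(-|X|^2/(r_0k)\big)\Big)F(X)
\]
thus equals $F$ outside $\Omega_k$. It vanishes for $|X|^2\le r_0k$, so it is
$O(k^{-\infty})$ in $L^1\cap L^\infty$. Lemma \ref{lem:free} provides $V_k$ with
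$(\Delta+1)V_k=F_k$ and with data $(0,\psi_k)$, such that $V_k$, $\nabla V_k$ and
$\psi_k$ are uniformly $O(k^{-\infty})$. The function
\[
w(x):=k^{n/2}\,(W-V_k)\big(k(x-y)\big)
\]
satisfies $(\Delta+k^2)w=0$ on $\Omega^c$, and has data
$\big(e_y\chi,\,-e_y(\chi\circ\sigma_y+\psi_k)\big)$ at frequency $k$.

\emph{The boundary values.} On $\p\Omega_k$ we have $-|X|^2/(2r_0k)\le t\le0$, by
\eqref{eq:flat}. Since $\p\Omega$ is a compact manifold of dimension $n$, the
integral $k^n\int_{\p\Omega}(1+k|x-y|)^{-n-1}dx$ is bounded in $k$. So
\eqref{eq:W} gives
\[
\|w\|_{L^2(\p\Omega)}=O(k^{-1}),\qquad k^{-1}\|\nabla w\|_{L^2(\p\Omega)}=O(1),
\]
and Lemma \ref{lem:apriori} finishes the proof.
\end{proof}

\subsection{Superpositions of focused waves}
We normalise the trace and the Hilbert--Schmidt norm by setting
\[
\tr:=\Big(\frac{2\pi}k\Big)^n\Tr,\qquad \hs{B}^2:=\tr(BB^*),
\]
so that $|\tr(B_1B_2^*)|\le\hs{B_1}\hs{B_2}$. For operators depending on $k$, we
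write $B_1\approx B_2$ if $\hs{B_1-B_2}\to0$ as $k\to\infty$. This relation
survives multiplication, on either side, by operators whose norms are bounded
uniformly in $k$.

To a real function $a\in L^2(\p\Omega\times\Sph^n)$ we associate the operator
$T_a\colon L^2(\p\Omega)\to L^2(\Sph^n)$ with kernel
\[
T_a(\omega,y):=\Big(\frac k{2\pi}\Big)^{n/2}e^{-iky\cdot\omega}a(y,\omega).
\]
The Hilbert--Schmidt norm of an operator is the $L^2$ norm of its kernel, so
\begin{equation}\label{eq:isometry}
\hs{T_a}=\|a\|_{L^2}\qquad\text{for all }k .
\end{equation}
In the same way, $\hs{ST_a+T_{a^\sigma}}^2$ is the integral over $y\in\p\Omega$ of
the square of the norm in Proposition \ref{prop:mirror}, with $\chi=a(y,\cdot)$.
That norm is at most $2\|a(y,\cdot)\|_{L^2}$. By dominated convergence,
\begin{equation}\label{eq:mirror}
ST_a\approx-T_{a^\sigma}\qquad\text{for }a\in C_c^\infty(\cO_-).
\end{equation}

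In order to apply $S$ again, we must expand the reflected waves in incident ones.
By a \emph{cutoff} we mean a function $\zeta\in C_c^\infty(\cO_-;[0,1])$. Given a
cutoff, we put
\[
a_\zeta(y,\omega):=\zeta(y,\omega)\,|\omega\cdot\nu_y|^{1/2},\qquad
P_\zeta:=T_{a_\zeta}T_{a_\zeta}^* .
\]
The next lemma says that $P_\zeta$ acts as the identity on the lines which enter
$\Omega$ where $\zeta=1$.

\begin{lemma}\label{lem:resolution}
1) If $a\in C_c^\infty(\cO_-)$ or $a\in C_c^\infty(\cO_+)$, the operator norm of
$T_a$ is bounded uniformly in $k$.

2) If $\zeta$ is a cutoff and $b$ is a real continuous function on
$\p\Omega\times\Sph^n$, then $P_\zeta T_b\approx T_{(\zeta\circ\gamma)^2b}$.
\end{lemma}

\begin{proof}
1) The kernel of $T_aT_a^*$ is
\[
K(\omega,\theta)=\Big(\frac k{2\pi}\Big)^n\int_{\p\Omega}
e^{iky\cdot(\theta-\omega)}a(y,\omega)\,a(y,\theta)\,dy .
\]
On the support of the integrand, $\omega\cdot\nu_y$ and $\theta\cdot\nu_y$ have
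the same sign and have modulus at least some $c>0$. Splitting the identity
$(\theta-\omega)\cdot(\theta+\omega)=0$ into normal and tangential parts gives
$c\,|(\theta-\omega)\cdot\nu_y|\le|(\theta-\omega)_T|$. The gradient of
$y\mapsto y\cdot(\theta-\omega)$ on $\p\Omega$ is $(\theta-\omega)_T$, so its
length is at least $c'|\theta-\omega|$ with $c'>0$. Lemma \ref{lem:nonstat}, with
$\lambda=k|\theta-\omega|$, yields
\begin{equation}\label{eq:kernel}
|K(\omega,\theta)|\le Ck^n(1+k|\theta-\omega|)^{-n-1}.
\end{equation}
The integral of the right-hand side in either variable is bounded in $k$. By
Schur's test, so is $\|T_a\|^2=\|T_aT_a^*\|$.

2) Take $a=a_\zeta$. The kernel of $P_\zeta T_b$ at $(\omega,x)$ is
$(k/2\pi)^{n/2}e^{-ikx\cdot\omega}b_k(x,\omega)$, where
\[
b_k(x,\omega):=\int_{\Sph^n}K(\omega,\theta)\,
e^{-ikx\cdot(\theta-\omega)}\,b(x,\theta)\,d\theta .
\]
We must show that $b_k\to(\zeta\circ\gamma)^2b$ in $L^2$. By \eqref{eq:kernel} the
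$b_k$ are uniformly bounded, so it is enough to prove convergence at each point
$(x,\omega)\in\cO_-\cup\cO_+$. On a fixed cap around $\omega$, write
\[
\theta=\sqrt{1-|\xi|^2/k^2}\;\omega+\xi/k,\qquad
\xi\in\omega^\perp,\quad|\xi|\le k/2 .
\]
By \eqref{eq:kernel}, the rest of the sphere contributes $O(k^{-1})$, and the
integrand in $\xi$ is dominated by $C(1+|\xi|)^{-n-1}$. For fixed $\xi$ we have
$\theta\to\omega$, $k(\theta-\omega)\to\xi$ and $k^n\,d\theta/d\xi\to1$. Therefore
\[
b_k(x,\omega)\longrightarrow\frac{b(x,\omega)}{(2\pi)^n}\int_{\omega^\perp}
\int_{\p\Omega}e^{i(y-x)\cdot\xi}\,\zeta(y,\omega)^2\,|\omega\cdot\nu_y|\,dy\,d\xi .
\]
A line has at most one entry point. So the orthogonal projection $y\mapsto\eta$
onto $\omega^\perp$ maps $\{y\in\p\Omega:\omega\cdot\nu_y<0\}$ diffeomorphically
onto an open set, with $d\eta=|\omega\cdot\nu_y|\,dy$. As a function of $\eta$,
$\zeta^2$ belongs to $C_c^\infty(\omega^\perp)$. Fourier inversion evaluates it at
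the projection of $x$, so the limit is $b(x,\omega)\,\zeta(\gamma(x,\omega))^2$.
\end{proof}

It follows that $P_\zeta$ captures almost all of $A:=S-\Id$ when $\zeta$ is close
to $1$. This disposes at once of the rays which miss $\Omega$ and of those which
graze it.

\begin{corollary}\label{cor:outside}
There is a constant $C$, depending only on $\Omega$, such that $\hs{A}\le C$ and,
for every cutoff $\zeta$,
\[
\limsup_{k\to\infty}\hs{A(\Id-P_\zeta)}
\le C\,\|1-(\zeta\circ\gamma)^2\|_{L^2(\p\Omega\times\Sph^n)} .
\]
\end{corollary}

\begin{proof}
Let $q_0:=1$, and let $q_1,\dots,q_d$ be the Cartesian coordinates of $\omega$. On
$\p\Omega$ we have $H_k\phi=T_{q_0}^*\phi$ and
$\p_{x_j}H_k\phi=ik\,T_{q_j}^*\phi$. Lemma \ref{lem:apriori}, applied to
$w=H_k\phi$, gives
\[
\|A\phi\|^2\le C\sum_{j=0}^d\|T_{q_j}^*\phi\|^2
\]
for smooth $\phi$, hence for all $\phi\in L^2(\Sph^n)$. Let $B$ be bounded and
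self-adjoint. Summing this inequality over the image under $B$ of an orthonormal
basis, we get $\hs{AB}^2\le C\sum_j\hs{BT_{q_j}}^2$. Now take $B=\Id$ and
$B=\Id-P_\zeta$, and use \eqref{eq:isometry} and Lemma \ref{lem:resolution}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The theorem will follow from Corollary \ref{cor:outside} and from a localised
trace formula.

\begin{proposition}\label{prop:trace}
Assume \eqref{eq:hyp}. For every real $a\in L^2(\cO_-)$ and every
$p\in\Z\setminus\{0\}$,
\[
\lim_{k\to\infty}\tr\big(S^p\,T_aT_a^*\big)=0 .
\]
\end{proposition}

\begin{proof}
Changing $p$ to $-p$ conjugates the trace, so let $p\ge1$. By unitarity and
\eqref{eq:isometry}, we have for all $k$
\[
\big|\tr(S^pT_aT_a^*)-\tr(S^pT_bT_b^*)\big|
\le\|a-b\|_{L^2}\big(\|a\|_{L^2}+\|b\|_{L^2}\big).
\]
Since $\cP_p$ is closed and has measure zero, $C_c^\infty(\cO_-\setminus\cP_p)$ is
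dense in $L^2(\cO_-)$. We may therefore suppose that
$a\in C_c^\infty(\cO_-\setminus\cP_p)$.

Set $a_1:=a$. Given $a_j\in C_c^\infty(\cO_-)$, choose a cutoff $\zeta$ equal to
$1$ on the compact set $\gamma(\supp a_j^\sigma)$, and set $a_{j+1}:=a_\zeta$. Put
$R_j:=T_{a_j^\sigma}T_{a_j}^*$. By Lemma \ref{lem:resolution} and
\eqref{eq:mirror},
\begin{equation}\label{eq:step}
S\,T_{a_j^\sigma}\approx S\,T_{a_{j+1}}T_{a_{j+1}}^*T_{a_j^\sigma}
\approx-R_{j+1}T_{a_j^\sigma}.
\end{equation}
We claim that
\[
S^jT_a\approx(-1)^jR_j\cdots R_2\,T_{a_1^\sigma}\qquad\text{for all }j\ge1 .
\]
For $j=1$ this is \eqref{eq:mirror}. In general the right-hand side is
$T_{a_j^\sigma}$ multiplied on the right by a uniformly bounded operator, so
\eqref{eq:step} takes us from $j$ to $j+1$.

We now take $j=p$ and pair with $T_a$, whose norm $\hs{T_a}$ does not depend on
$k$. This gives
\[
\tr(S^pT_aT_a^*)=(-1)^p\tr(R_p\cdots R_1)+o(1).
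\]
Writing out the kernels, with $\theta_{p+1}=\theta_1$, we find
\[
\Tr(R_p\cdots R_1)=\Big(\frac k{2\pi}\Big)^{np}\int_{(\p\Omega\times\Sph^n)^p}
e^{ik\Phi_p}\prod_{j=1}^p
a_j(y_j,\theta_j)\,a_j^\sigma(y_j,\theta_{j+1})\,dy_j\,d\theta_j .
\]
The amplitude is smooth and independent of $k$. Since $\supp a_1$ avoids $\cP_p$,
Lemma \ref{lem:critical} shows that $\Phi_p$ has no critical point on the support
of the amplitude. By Lemma \ref{lem:nonstat}, the integral is $O(k^{-\infty})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\zeta$ be a cutoff. For every continuous $f$ on $\Sph^1$ we have
\begin{equation}\label{eq:local}
\lim_{k\to\infty}\tr\big(f(S)P_\zeta\big)
=\frac{\|a_\zeta\|_{L^2}^2}{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta .
\end{equation}
Indeed, for $f(z)=z^p$ this is \eqref{eq:isometry} if $p=0$, and Proposition
\ref{prop:trace} otherwise. The general case follows by uniform approximation,
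since $|\tr(f(S)P_\zeta)|\le\|f\|_{\infty}\|a_\zeta\|_{L^2}^2$ for all $k$.

Now let $f(z)=g(z)(z-1)^2$ with $g$ bounded. Then $f(S)=g(S)A^2$ is trace class,
$\la\mu_k,f\ra=\tr f(S)$, and
\[
\big|\la\mu_k,f\ra-\tr(f(S)P_\zeta)\big|
\le\|g\|_\infty\,\hs{A}\,\hs{A(\Id-P_\zeta)} .
\]
Combining this with \eqref{eq:local} and Corollary \ref{cor:outside}, we obtain
\[
\limsup_{k\to\infty}\Big|\la\mu_k,f\ra
-\frac{\|a_\zeta\|_{L^2}^2}{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta\Big|
\le C\,\|g\|_\infty\,\|1-(\zeta\circ\gamma)^2\|_{L^2}.
\]
Finally, let $\zeta$ run through a sequence of cutoffs tending to $1$ pointwise on
$\cO_-$. By dominated convergence and \eqref{eq:volume}, the right-hand side tends
to $0$ and $\|a_\zeta\|_{L^2}^2$ tends to $\Vol(\p\Omega)\,\omega_{d-1}$. This
proves \eqref{eq:limit}.
\end{proof}

\appendix

\section{Non-stationary phase and free waves}\label{sec:appendix}

Here are the standard facts used above. The first is \cite[Theorem 7.7.1]{Hor},
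combined with a partition of unity.

\begin{lemma}\label{lem:nonstat}
Let $M$ be a compact Riemannian manifold without boundary, and let $c>0$. Let $g$
and $\Phi$ range over a bounded subset of $C^\infty(M)$, with $\Phi$ real and
$|d\Phi|\ge c$ on $\supp g$. Then for every $N$ there is $C_N$ such that
\[
\Big|\int_Me^{i\lambda\Phi}g\,\Big|\le C_N(1+\lambda)^{-N}
\qquad\text{for all }\lambda\ge0 .
\]
\end{lemma}

The second describes free waves at infinity; see \cite[Chapter 1]{GST}.

\begin{lemma}\label{lem:free}
1) For $\phi\in C^\infty(\Sph^n)$, the function $H_k\phi$ has data $(\phi,\phi)$.

2) For every Schwartz function $F$ on $\R^d$, the equation $(\Delta+1)V=F$ has a
smooth solution with data of the form $(0,\psi)$ at frequency $1$, such that
\[
\|V\|_{L^\infty}+\|\nabla V\|_{L^\infty}+\|\psi\|_{L^\infty}
\le C_d\big(\|F\|_{L^1}+\|F\|_{L^\infty}\big).
\]
\end{lemma}

\begin{proof}
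1) This is the usual expansion of the Fourier transform of a smooth density on the
sphere, given by stationary phase \cite[Theorem 7.7.5]{Hor} at the two points
$\pm x/|x|$. For the gradient, apply it to $ik\omega\,\phi(\omega)$.

2) Take $V=G*F$, where
$G(X)=-\frac i4(2\pi|X|)^{1-d/2}H^{(1)}_{d/2-1}(|X|)$ is the outgoing fundamental
solution and $H^{(1)}$ denotes the Hankel function. Both $G$ and $\nabla G$ are
integrable near $0$ and bounded away from $0$, which gives the bounds on $V$ and
$\nabla V$. For large $r$ and $|Y|\le r/2$, the asymptotics of $H^{(1)}$ give
\[
G(r\omega-Y)=c_d\,r^{-n/2}e^{i(r-n\pi/4)}e^{-i\omega\cdot Y}
+O\big((1+|Y|)^2\,r^{-n/2-1}\big),
\]
and the same holds for $\nabla G$ with an extra factor $i\omega$. The region
$|Y|>r/2$ contributes $O(r^{-\infty})$ to the convolution. So $V$ has data
$(0,\psi)$, with $\psi(\omega)=c_d\int e^{-i\omega\cdot Y}F(Y)\,dY$.
\end{proof}

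Lastly, the solution $u$ in \eqref{eq:data} is constructed as $H_k\phi+v$, where
$v$ is the outgoing solution with boundary values $-H_k\phi$ (see
\cite[\S 4.4]{DZ}). Outside a ball, $v$ is the convolution of the outgoing
fundamental solution of $\Delta+k^2$ with a function in $C_c^\infty(\R^d)$. After
rescaling, the proof of Lemma \ref{lem:free} shows that $u$ has data
$(\phi,S\phi)$ in the sense of Section \ref{sec:tools}.

\end{document}
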